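# The ferromagnetic threshold for plane rotors with long-range antiferromagnetic forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study plane rotors on $\mathbb Z^d$ with a nearest-neighbor ferromagnetic coupling and an antiferromagnetic coupling that decays as the power $s$ of the distance. For $d<s\le d+2$ the spontaneous magnetization is known to vanish. We prove that this range is exact: if $d\ge3$ and $s>d+2$, the system is magnetized at low temperatures for every nearest-neighbor coupling above the ground-state threshold. This settles, for rotors, a problem of Biskup, Chayes and Kivelson. The result follows from a general ordering theorem for frustrated rotors with power-law interactions, which uses no reflection positivity, correlation inequality or translation invariance.

## 1. Introduction

A weak repulsive force of long range can destroy the order created by a strong attractive force of short range. The basic example is the formal Hamiltonian

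$$-J\sum_{\langle x,y\rangle}\sigma_x\cdot\sigma_y+\frac12\sum_{x\ne y}\frac{\sigma_x\cdot\sigma_y}{|x-y|^s},\qquad s>d. \tag{1.1}$$

For Ising spins, Biskup, Chayes and Kivelson [3] located the borderline at $s=d+1$. At or below it there is no spontaneous magnetization. Above it, in $d\ge2$, a Peierls argument gives order for large $J$ at low temperature. (See [7] for recent work on related Ising systems.) Their Problem 2 asks for the corresponding range of exponents for $O(n)$-spins.

Half of the answer is known. Following van Enter [8], Biskup and Crawford [4] proved that the magnetization vanishes for all $n\ge2$ when $d<s\le d+2$. The other half requires proving that a continuous symmetry is broken in a frustrated system, and here the usual tools do not apply:

* Infrared bounds [10, 11] need reflection positivity, which is not available when the two terms of (1.1) compete.
* The methods for rotors in [13, 15, 18] rely on positive dual weights or on correlation inequalities, and these require ferromagnetic couplings.
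* Balaban's renormalization group [1] treats the nearest-neighbor model without reflection positivity. We know of no version of it that admits power-law tails.

In this paper we supply the missing half for plane rotors, $n=2$. We do not treat $n\ge3$.

The proof has two parts. First we couple the rotors to a gauge field and choose the field that *maximizes* the partition function. In this optimal background, defects obey Peierls bounds for an elementary reason: a defect can be repaired by changing the gauge field. Then we condition on the positions of the defects and integrate them out in order of size. What remains is a uniformly convex Hamiltonian. Its convexity forces the optimal gauge field to be trivial, and it also bounds the fluctuations of the spins.

Several ingredients have precedents. Passing to an optimal background is familiar from proofs of Gaussian domination [10]. The multiscale grouping of defects is in the spirit of Fröhlich and Spencer [12]. Recovering convexity by conditioning or by partial integration appears in [2, 6, 20], and the coupling of diffusions in Sect. 4 follows Funaki and Spohn [14].

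The results are stated in Sect. 2. Sect. 3 contains the estimates on defects and Sect. 4 the convexity argument. They are combined in Sect. 5, and Sect. 6 lists some open problems.

## 2. Statement of main results

Write $\sigma_x=(\cos\theta_x,\sin\theta_x)$. Up to a constant, (1.1) has the form

$$\sum_{\{x,y\}}J_{xy}\,[1-\cos(\theta_x-\theta_y)] \tag{2.1}$$

with $J_{xy}=J1_{\{|x-y|=1\}}-|x-y|^{-s}$. For a cube $\Lambda\subset\mathbb Z^d$, let $\langle-\rangle_\Lambda$ be the Gibbs state at inverse temperature $\beta$ with $\theta=0$ outside $\Lambda$.

For translation-invariant couplings, let $f(\beta,h)$ be the free energy with $-h\sum_x\cos\theta_x$ added to (2.1). The *spontaneous magnetization* $m_\star$ is the right derivative of $-f$ at $h=0$. Equivalently, it is the largest value of $\langle\cos\theta_0\rangle$ among translation-invariant Gibbs states at $h=0$. The spin-wave energy is

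$$E(k)=\sum_xJ_{0x}(1-\cos k\cdot x),\qquad k\in[-\pi,\pi]^d.$$

For (1.1), the aligned configuration is a ground state exactly when $J$ is at least

$$J_c=\sup_{k\ne0}\frac{\sum_{x\ne0}|x|^{-s}(1-\cos k\cdot x)}{2\sum_{j}(1-\cos k_j)},$$

and $J_c<\infty$ exactly when $s>d+2$. Our main result is the following.

**Theorem 2.1.** *Consider plane rotors with Hamiltonian (1.1), where $d\ge3$ and $s>d+2$. If $J>J_c$, there is $C<\infty$ such that for all $\beta$,*
$$m_\star\ge1-C/\beta .$$
*If $J<J_c$, then $m_\star\to0$ as $\beta\to\infty$.*

Together with known results, this answers Problem 2 of [3] for $n=2$.

**Corollary 2.2.** *Consider plane rotors with Hamiltonian (1.1), where $d\ge1$ and $s>d$. Then $m_\star=0$ for all $J$ and $\beta$ if and only if $d\le2$ or $s\le d+2$.*

The signs and the precise form of the tail play no role.

**Theorem 2.3.** *Let $d\ge3$, $s>d+2$ and $\sup_{x\ne y}|x-y|^s|J_{xy}|<\infty$. Assume one of the following:*

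*(a) The couplings are translation invariant and $E(k)\ge c|k|^2$ for some $c>0$.*

*(b) The nearest-neighbor couplings are all at least $J_0$, a constant depending only on $d$, $s$ and $\sup_{|x-y|>1}|x-y|^s|J_{xy}|$.*

*Then there is $C<\infty$ such that $\langle\cos\theta_x\rangle_\Lambda\ge1-C/\beta$ for all $\beta$, all cubes $\Lambda$ and all $x\in\Lambda$.*

Both cases follow from a statement that also allows many-body forces. Fix a cube $\Lambda$ and let $\mathcal E$ be the set of positively oriented edges with an endpoint in $\Lambda$. A *form* is a vector $\eta\in\mathbb R^{\mathcal E}$, extended by zero to all other edges, and $\|\eta\|$ is its Euclidean norm. A *gradient* is a form $\nabla\phi$ with $\phi$ vanishing off $\Lambda$. The circulations of $\eta$ around the plaquettes make up $\operatorname{curl}\eta$. We write $\bar\eta_e\in(-\pi,\pi]$ for the value of $\eta_e$ modulo $2\pi$. From now on an edge is located at its initial site, and distances are taken in the maximum norm.

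Let $H$ be a smooth even function on $\mathbb R^{\mathcal E}$, $2\pi$-periodic in each variable, with $H(0)=0$. Assume that for some positive $c_0,C_0,\delta_0$, some $r_0\ge1$ and some $\gamma\in(0,1)$:

* **(H1)** $H(\eta)\ge c_0\|\bar\eta\|^2$.
* **(H2)** $|\partial_e\partial_{e'}H(\eta)|\le C_0(1+|e-e'|)^{-d-\gamma}$.
* **(H3)** $\sum_{e'}|\partial_e\partial_{e'}H(\eta)-\partial_e\partial_{e'}H(0)|\le c_0$ whenever $|\eta|\le\delta_0$ on the set $\mathcal N_e$ of edges of $\mathcal E$ within distance $r_0$ of $e$.

For a form $a$, the *gauge field*, put
$$Z(a)=\int_{[0,2\pi)^\Lambda}e^{-\beta H(\nabla\theta+a)}\,d\theta,$$
and let $\mathbb E_a$ be the corresponding expectation.

**Theorem 2.4.** *Let $d\ge3$. There is $C<\infty$, depending only on $d$ and the constants in (H1)–(H3), such that for $\beta\ge C$:*

*(i) $Z(a)\le Z(0)$ for every form $a$.*

*(ii) $\mathbb E_0\cos\theta_x\ge1-C/\beta$ for every $x\in\Lambda$.*

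Part (i) is a diamagnetic inequality. For ferromagnets it is immediate from the positivity of Fourier coefficients. For frustrated systems it is the heart of the proof.

## 3. Estimates on defects

In this section $H$ obeys (H1)–(H3) and $\beta$ is large. The constants $c,C$ do not depend on $\beta$ or $\Lambda$. Note that $|\partial_eH|\le C$, by (H2), evenness and periodicity.

### 3.1. The optimal gauge field

The function $Z$ is continuous and periodic, so it has a maximizer.

**Proposition 3.1.** *Let $a$ maximize $Z$ and put $\eta=\nabla\theta+a$. Then for every $\mathcal A\subset\mathcal E$,*
$$\mathbb E_a\exp\Bigl\{\tfrac12c_0\beta\sum_{e\in\mathcal A}\bar\eta_e^2\Bigr\}\le\beta^{C|\mathcal A|}. \tag{3.1}$$

*Proof.* Fix $D\subset\mathcal E$ and average the inequality $Z(a)\ge Z(a+b)$ over $b$ uniform in $[-\pi,\pi]^D$. For fixed $\theta$, the values of $\eta+b$ on $D$ are uniform modulo $2\pi$. Keeping only those within $1/\beta$ of zero gives
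$$Z(a)\ge\beta^{-C|D|}\int e^{-\beta H(\eta1_{D^c})}d\theta .$$
In other words,
$$\mathbb E_a\,e^{\beta[H(\eta)-H(\eta1_{D^c})]}\le\beta^{C|D|}. \tag{3.2}$$

Let $\mathsf k(e,e')$ be the right side of (H2). That condition bounds the mixed difference $H(\bar\eta)-H(\bar\eta1_D)-H(\bar\eta1_{D^c})$. Applying (H1) to $\bar\eta1_D$, we obtain
$$H(\eta)-H(\eta1_{D^c})\ge c_0\sum_{e\in D}\bar\eta_e^2-\sum_{e\in D,\,e'\notin D}\mathsf k(e,e')|\bar\eta_e||\bar\eta_{e'}|. \tag{3.3}$$

We make the last sum small by randomizing $D$. For a large constant $R$, put
$$w(x)=(1+|x|/R)^{-d-\gamma},\qquad\omega_e=\min\Bigl\{1,\sum_{f\in\mathcal A}w(e-f)\Bigr\}.$$
Splitting the sum at $|y-x|=(R+|x|)/2$ shows that
$$\sum_y(1+|x-y|)^{-d-\gamma}|w(x)-w(y)|\le CR^{-\gamma}w(x).$$
It follows that
$$\sum_{e'}\mathsf k(e,e')|\omega_e-\omega_{e'}|\le CR^{-\gamma}\omega_e. \tag{3.4}$$
Indeed, if $\sum_fw(e-f)\le2$, sum the preceding bound over $f$. Otherwise $\omega=1$ within distance $cR$ of $e$.

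Now take $D_u=\{\omega>u\}$ and integrate (3.3) over $u\in(0,1)$. By (3.4), for $R$ large the result is at least $\frac12c_0\sum_e\omega_e\bar\eta_e^2$. Hölder's inequality and (3.2) bound the corresponding exponential moment by $\beta^{C\sum_e\omega_e}$. Finally, $\omega=1$ on $\mathcal A$ and $\sum_e\omega_e\le C|\mathcal A|$. ∎

Call an integer function $v$ on oriented plaquettes a *vorticity* if it vanishes on plaquettes with no edge in $\mathcal E$ and has zero flux out of each elementary three-dimensional cube.

**Lemma 3.2.** *A vorticity $v$ supported in a cube $Q$ of side $\ell$ is the curl of an integer form $n$ that is supported on the edges meeting $Q$ and satisfies $\|n\|_\infty\le C\ell\|v\|_1$.*

*Proof.* Summing $v$ along half-lines parallel to the first axis gives an integer $n'$ on the edges of $\mathbb Z^d$ with $\operatorname{curl}n'=v$ and $\|n'\|_\infty\le\|v\|_1$. Its curl vanishes on the plaquettes that avoid the box $Q\cap\Lambda$. Since $d\ge3$, the complement of that box is connected and simply connected, so $n'=\nabla u$ there with $u$ integer. Normalize $u$ to vanish at one neighbor of the box, set $u=0$ inside the box, and take $n=n'-\nabla u$. ∎

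Split each vorticity into connected components, two plaquettes being adjacent if they bound a common three-dimensional cube. Each component is again a vorticity. Apply the lemma to it in a cube of minimal size and add the results. This defines a form $n(v)$ with curl $v$, and we arrange that $n(-v)=-n(v)$.

By (3.1), the curl of a maximizer $a$ is within $\pi/4$ of $2\pi\mathbb Z$ on each plaquette. The nearest integers to $\operatorname{curl}a/2\pi$ therefore form a vorticity $v$. Subtracting $2\pi n(v)$ and a gradient from $a$ does not change $Z(a)$. Thus there is a maximizer with
$$|\operatorname{curl}a|\le\pi\quad\text{and}\quad a\perp\text{all gradients}. \tag{3.5}$$

### 3.2. A convex representation

We now enlarge the probability space so that all non-convexity is carried by sparse auxiliary variables.

Let $\varrho(t)$ be the probability that a normal variable of mean $t$ and variance $1/\beta$ lies in $[-\pi,\pi]$. Then
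$$\sum_{j\in\mathbb Z}\varrho(t+2\pi j)=1,\qquad0\le(-\log\varrho)''\le\beta,$$
and $\varrho(t)\le e^{-\beta t^2/18}$ for $|t|\ge3\pi/2$.

Put $\delta=\delta_0/2$. By (H1), $\operatorname{Hess}H(0)\ge2c_0$. So by (H2) and (H3) there is a constant $K$ such that
$$\langle h,\operatorname{Hess}H(\eta)h\rangle\ge c_0\|h\|^2-\frac K4\sum_{e:\,\|\eta1_{\mathcal N_e}\|>2\delta}h_e^2. \tag{3.6}$$
For $\xi\in\mathbb R^{\mathcal N_e}$ define
$$\Phi(\xi)=\delta\sqrt{1+\|\xi\|^2}+\frac{\|\xi\|^2}{2K\beta},\qquad\chi_e(\eta)=\int e^{\langle\xi,\eta\rangle-\Phi(\xi)}d\xi .$$

**Lemma 3.3.** *Let $\xi$ have density $e^{\langle\xi,\eta\rangle-\Phi(\xi)}/\chi_e(\eta)$, and put $y=\|\eta1_{\mathcal N_e}\|$.*

*(i) The covariance of $\xi$ is at most $K\beta$. It is at least $K\beta/4$ when $y\ge2\delta$.*

*(ii) For $0<\varepsilon\le\delta/4$, $\ \mathbb E\,e^{\varepsilon\|\xi\|}\le Ce^{C\varepsilon\beta y^2}$.*

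*Proof.* The upper bound in (i) is the Brascamp–Lieb inequality [5]. The mode $\xi^*$ satisfies
$$K\beta(y-\delta)\le\|\xi^*\|\le K\beta y .$$
The density is a Gaussian of covariance $K\beta$ centered at $\xi^*$, times a function that does not increase along rays from $\xi^*$. Hence $\|\xi-\xi^*\|$ is stochastically smaller than the norm of that centered Gaussian.

If $y\ge2\delta$, then $\|\xi\|\ge K\beta\delta/2$ except with probability $e^{-c\beta}$, so $\mathbb E\operatorname{Hess}\Phi\le4/(K\beta)$. The Cramér–Rao bound $\operatorname{Cov}\xi\ge(\mathbb E\operatorname{Hess}\Phi)^{-1}$ completes (i).

The same domination gives (ii) when $y\ge\delta/2$. When $y<\delta/2$, the expectation is at most $C\int e^{-\delta\|\xi\|/4}d\xi$. ∎

On triples consisting of a vorticity $v$, a field $\phi\in\mathbb R^\Lambda$ and vectors $\xi^e\in\mathbb R^{\mathcal N_e}$, consider the weight
$$e^{-\beta H(\eta)}\prod_{e\in\mathcal E}\varrho(\eta_e)\,\frac{e^{\langle\xi^e,\eta\rangle-\Phi(\xi^e)}}{\chi_e(\eta)},\qquad\eta=\nabla\phi+a+2\pi n(v). \tag{3.7}$$
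Every integer form is uniquely the sum of some $n(v)$ and an integer gradient. Hence the total weight is $Z(a)$, and $\phi$ modulo $2\pi$ has the law of $\theta$. Given $\bar\eta$, the $\eta_e$ are independent with weights $\varrho$. We keep the notation $\mathbb E_a$ for the enlarged measure.

Assign each plaquette that has an edge in $\mathcal E$ to one such edge, and define the *mass*
$$\mathsf m_e=\bigl\lfloor\beta^{-1/3}\|\xi^e\|\bigr\rfloor+\sum_{p\text{ assigned to }e}|v_p| .$$
Let $Z_{\mathsf m}(a)$ be the total weight (3.7) of a given mass field $\mathsf m$. Reversing the signs of all variables shows that $Z_{\mathsf m}(a)=Z_{\mathsf m}(-a)$.

Fix $\mathsf m$ and integrate over those $\xi^e$ for which $\mathsf m_e=0$. The weight becomes
$$e^{-F_{\mathsf m}(\eta)}\prod_{e:\,\mathsf m_e>0}e^{\langle\xi^e,\eta\rangle-\Phi(\xi^e)}, \tag{3.8}$$
where
$$F_{\mathsf m}=\beta H-\sum_e\log\varrho(\eta_e)+\sum_e\log\chi_e-\sum_{e:\,\mathsf m_e=0}\log\chi_e^0 ,$$
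and $\chi^0_e$ is the integral defining $\chi_e$, restricted to $\|\xi\|<\beta^{1/3}$.

The Hessians of $\log\chi_e$ and $\log\chi_e^0$ are covariances, and the second is at most $\beta^{2/3}$. So (3.6), (H2) and Lemma 3.3(i) give, for all $\eta$ and $\mathsf m$,
$$\tfrac12c_0\beta\le\operatorname{Hess}F_{\mathsf m}\le C_2\beta,\qquad|\partial_e\partial_{e'}F_{\mathsf m}|\le C\beta(1+|e-e'|)^{-d-\gamma}, \tag{3.9}$$
with a constant $C_2$.

### 3.3. Clusters

Fix $M\ge1$, to be chosen in Sect. 4, and put
$$R_k=\beta^{M(k+1)^2},\qquad k\ge-1.$$
An *$R$-component* of a set is a maximal subset connected by steps of length at most $R$.

Let $\mathcal B_0=\{e:\mathsf m_e>0\}$. Given $\mathcal B_k$, the *clusters of level $k$* are its $R_k$-components of total mass less than $2^{k+1}$. Remove them to obtain $\mathcal B_{k+1}$. The process stops after finitely many steps.

Let a cluster of level $k$ have mass $N$. For each $j<k$, it is a union of $R_j$-components of $\mathcal B_j$, each of mass at least $2^{j+1}$. Consequently:

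* $2^k\le N<2^{k+1}$, and the cluster has at most $N2^{-j-1}$ $R_j$-components for each $j<k$.
* The cluster is $R_{k-1}$-connected, so its diameter is at most $2^{k+1}R_{k-1}$.
* Its distance from every other cluster of level at least $k$ exceeds $R_k$.

Choose a point of each cluster as its *center*. Let $U_k$ be the set of edges within distance $R_k$ of a center of level $k$, and put
$$W_e=\sum_{k\ge0}2^kR_k^2\,1_{\{e\in U_k\}}. \tag{3.10}$$

**Proposition 3.4.** *Let $a$ be a maximizer satisfying (3.5). For $\beta$ large, depending on $M$, we have $\mathbb E_aW_e\le e^{-c\beta^{1/3}}$ for all $e$.*

*Proof.* The tail bound on $\varrho$ gives
$$\mathbb E_a(e^{\varepsilon\beta\eta_e^2}\mid\bar\eta)\le Ce^{9\varepsilon\beta\bar\eta_e^2}$$
for small $\varepsilon$. So (3.1) also holds for the real variables $\eta_e$, with a smaller constant in the exponent.

By (3.5), $\pi|v_p|\le|\operatorname{curl}_p\eta|$. Since $v_p$ is an integer, this gives
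$$\beta^{1/3}\mathsf m_e\le\|\xi^e\|+C\beta\|\eta1_{\mathcal N_e}\|^2 .$$
The $\xi^e$ are independent given $\eta$. By Lemma 3.3(ii), for a small constant $\varepsilon$,
$$\mathbb E_a\exp\Bigl\{\varepsilon\beta^{1/3}\sum_{e\in\mathcal A}\mathsf m_e\Bigr\}\le\beta^{C|\mathcal A|}.$$
Regard $\mathsf m$ as a multiset of edges. It then contains any given multiset of $N$ points with probability at most $e^{-c\beta^{1/3}N}$.

Next we count the possible clusters of mass $N$ that contain a given edge. A minimal spanning tree of such a multiset has at most $N2^{-j-1}$ links longer than $R_j$. Therefore
$$\sum_{\text{links}}\log(2+\text{length})\le N\log(2R_0)+\sum_{j\ge0}N2^{-j-1}\log(2R_{j+1})\le CMN\log\beta .$$
There are at most $4^N$ rooted plane trees on $N$ vertices. The sum of $\prod_{\text{links}}(2+\text{length})^{-d-1}$ over the rooted embeddings of one tree is at most $C^N$. So there are at most $\beta^{CMN}$ possible clusters.

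Hence the probability that $e\in U_k$ is at most $CR_k^d\exp\{-c\beta^{1/3}2^k\}$. Since $\log R_k\le CM2^k\log\beta$, the claim follows by summing over $k$. ∎

## 4. Convexity in the presence of sparse defects

This section concerns one fixed arrangement of defects. Put
$$\lambda_k=R_{k-1}/R_k,\qquad\ell_k=\sqrt{R_{k-1}R_k},\qquad A_k=\beta^{k+1},$$
and note that $\lambda_k\le A_k^{-M}$.

A *defect* $i$ consists of a level $k\ge0$, a center $z_i\in\mathbb Z^d$, a finite nonzero measure $\nu_i$ on a space of states $\tau_i$, and two forms $\xi_i(\tau_i)$, $n_i(\tau_i)$. These forms have norm at most $A_k$ and are supported within distance $\ell_k$ of $z_i$. The *territory* $T_i$ is the cube of sites within distance $R_k/4$ of $z_i$.

A finite family of defects is *sparse* if:

* for each $k$, the centers of level $k$ are more than $R_k$ apart;
* $\xi_j$ and $\operatorname{curl}n_j$ vanish in $T_i$ whenever $j$ has a higher level than $i$.

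Let $F$ be a smooth function on forms such that, everywhere,
$$\|\operatorname{Hess}F-1\|\le\epsilon_0<1,\qquad|\partial_e\partial_{e'}F|\le C_1(1+|e-e'|)^{-d-\gamma}. \tag{4.1}$$
For a form $b$, define
$$\mathcal Z(b)=\int\prod_i\nu_i(d\tau_i)\int_{\mathbb R^\Lambda}d\phi\;e^{-F(\eta)+\sum_i\langle\xi_i,\eta\rangle},\qquad\eta=\nabla\phi+b+\sum_in_i. \tag{4.2}$$

**Proposition 4.1.** *There are positive $M,c,C$, depending only on $d,\gamma,\epsilon_0,C_1$, such that the following holds for $\beta\ge C$ and every sparse family.*

*(i) If $b$ is orthogonal to the gradients then, with $W_e$ as in (3.10),*
$$\log\mathcal Z(0)-\tfrac12\bigl[\log\mathcal Z(b)+\log\mathcal Z(-b)\bigr]\ge\sum_e(c-CW_e)\,b_e^2 .$$

*(ii) If $x$ lies in no territory, then $\operatorname{Var}\phi_x\le C$ in the probability measure defined by $\mathcal Z(0)$.*

We need one preliminary estimate. It will show that the influence of a defect decays across its territory.

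**Lemma 4.2.** *Let $P$ be the orthogonal projection onto the gradients of functions supported in a given subset of $\Lambda$. Let $g(x)=(1+|x-z|/\ell)^\alpha$ with $\ell\ge1$. For small $\alpha>0$,*
$$\|gPg^{-1}\|\le1+C\alpha,$$
*where $C$ depends only on $d$.*

*Proof.* Let $\nabla\phi=P\eta$ and $\psi=g\phi$. Hardy's inequality in $d\ge3$ states that $\|\psi/(1+|\cdot-z|)\|\le C\|\nabla\psi\|$. It shows that $g\nabla\phi$ and $g^{-1}\nabla(g\psi)$ are both within $C\alpha\|\nabla\psi\|$ of $\nabla\psi$. Since $\nabla(g\psi)$ is in the range of $P$,
$$\langle g\nabla\phi,\,g^{-1}\nabla(g\psi)\rangle=\langle g\eta,\,g^{-1}\nabla(g\psi)\rangle .$$
Hence $\|\nabla\psi\|\le(1+C\alpha)\|g\eta\|$, and the claim follows. ∎

*Proof of Proposition 4.1.* For an operator $B$ on forms, let $[B]_R$ be the least number such that
$$\|1_XB1_Y\|\le[B]_R\,(1+\operatorname{dist}(X,Y)/R)^{-d-\gamma}$$
for all sets of edges $X,Y$ of diameter at most $R$.

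We remove the defects one level at a time. This produces functions $F_k=\frac12\|\eta\|^2+V_k$, with $F_0=F$, for which $B_k=\operatorname{Hess}V_k$ satisfies everywhere
$$\|B_k\|\le\epsilon_k:=\epsilon_0+\sum_{j<k}A_j^{-1},\qquad[B_k]_{R_{k-1}}\le A_k^4. \tag{4.3}$$
For $k=0$ this follows from (4.1). For large $\beta$, all $\epsilon_k$ are below $\bar\epsilon=(1+\epsilon_0)/2$.

Assume (4.3) at level $k$ and drop the index $k$ from $V,B,A,\lambda$. In Steps 1–4 the indices $i,j$ run over defects of level $k$, and the constants $c,C$ do not depend on $k$, $M$ or $\beta$. In particular, each error $CA^4\lambda^c$ that arises is below $A^{-1}$ once $M$ and $\beta$ are large.

**Step 1: Removing one level.** Let $\mathcal E_i$ be the set of edges of $\mathcal E$ with both ends in $T_i$. We use two orthogonal projections:

* $P$ projects onto the gradients of functions supported on the interior sites of the $T_i$.
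* $O$ projects onto the forms whose curl vanishes in every $T_i$.

Both commute with each $1_{\mathcal E_i}$, and $OP=P$. Put
$$L=O+\lambda(1-O),\qquad S=(1-P)L=(O-P)+\lambda(1-O).$$
The operator $L$ fixes all gradients and all $n_{i'}$ of higher level. It damps the remaining directions, in which a defect may respond strongly.

Let $\zeta$ be a standard Gaussian vector in the range of $P$, and define
$$\tilde V(y)=-\log\mathbb E\,e^{-V(y+\zeta)} .$$
Write $\xi=\sum_i\xi_i$, $n=\sum_in_i$ and $y_i=(1-P)n_i+P\xi_i$. Completing the square gives
$$\int_{\operatorname{ran}P}e^{-F_k(\eta+\zeta+n)+\langle\xi,\eta+\zeta+n\rangle}d\zeta\ \propto\ e^{-\frac12\|(1-P)\eta\|^2-\langle(1-P)\eta,\,n-\xi\rangle-\tilde V((1-P)\eta+\sum_iy_i)} .$$
The omitted factor is a product of functions of the individual $\tau_i$. We absorb these into the $\nu_i$ and set
$$V_{k+1}(\eta)=-\log\int\prod_i\nu_i(d\tau_i)\,e^{-G(\eta,\tau)},\qquad G=\langle S\eta,n-\xi\rangle+\tilde V\Bigl(S\eta+\sum_iy_i\Bigr).$$

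Let $\mathcal Z_k$ be (4.2) with $F_k$ in place of $F$ and with only the defects of level at least $k$. The function $V_{k+1}$ is constant along $\operatorname{ran}P$, so the factor $e^{-\frac12\|(1-P)\eta\|^2}$ can be restored as an integral of $e^{-\frac12\|\eta+\zeta\|^2}$ over $\zeta\in\operatorname{ran}P$. By sparseness, the $\xi_{i'}$ of higher level vanish on every $\mathcal E_i$. We conclude that
$$\mathcal Z_k(b)=\mathrm{const}\cdot\exp\bigl\{\tfrac12(\lambda^{-2}-1)\|(1-O)b\|^2\bigr\}\,\mathcal Z_{k+1}(L^{-1}b). \tag{4.4}$$
When $b=0$, the law of $\phi$ outside the territories of level $k$ is the same on both sides.

**Step 2: Locality of $B$.** Partition $\mathcal E$ into *cells*: the sets $\mathcal E_i$, and what remains of the cubes of a grid of side $R_k$. The operators $P$, $O$ and $S$ act within cells. For cells $X,Y$ put
$$t_{XY}=(1+\operatorname{dist}(X,Y)/R_k)^{-d-\gamma},$$
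and write $i$ for the cell $\mathcal E_i$. We will use three elementary facts:

(a) $\sum_{X'}t_{XX'}t_{X'Y}\le Ct_{XY}$.

(b) $\sum_Y\min\{t_{XY},\varepsilon\}\le C\varepsilon^c$.

(c) If a symmetric matrix $p\ge0$ has row sums at most $\vartheta<1$ and $p\le Qt$ entrywise, then $\sum_{m\ge1}p^m\le C(\vartheta)Qt$.

For (c), a standard observation (cf. [17]), note that a chain of $m$ steps from $X$ to $Y$ contains a step on which $t\le m^{d+\gamma}t_{XY}$. Hence $p^m\le Qm^{d+\gamma+1}\vartheta^{m-1}t$.

Split the cells into cubes of side $R_{k-1}$ and apply Schur's test. Then (4.3) gives
$$\|1_XB1_Y\|\le CA^4\lambda^\gamma t_{XY}\quad\text{if }\operatorname{dist}(X,Y)\ge R_k/2. \tag{4.5}$$
In particular, $\|1_XB1_Y\|\le Ct_{XY}$ for all cells.

Let $g_i(x)=(1+|x-z_i|/\ell_k)^\alpha$. Here $\alpha\in(0,\gamma/2]$ is fixed so small that the bound of Lemma 4.2, multiplied by $\bar\epsilon$, is less than one. We have $|g_i(x)/g_i(y)-1|\le(|x-y|/\ell_k)^\alpha$. Schur's test on cubes of side $R_{k-1}$ therefore gives
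$$\|g_iBg_i^{-1}-B\|\le CA^4\lambda^{\alpha/2},\qquad\text{so}\qquad\|g_iBg_i^{-1}\|\le\bar\epsilon. \tag{4.6}$$
Note also that $g_i\le2$ on the supports of $\xi_i$ and $n_i$, while $g_i\ge c\lambda^{-\alpha/2}$ at distances beyond $R_k/10$ from $z_i$.

**Step 3: The Gaussian integration.** We claim that $\tilde B=\operatorname{Hess}\tilde V$ satisfies
$$\|(1-P)\tilde B(1-P)\|\le\epsilon_k,\qquad\|g_i\tilde Bg_i^{-1}\|\le C,\qquad\|1_X\tilde B1_Y\|\le Ct_{XY}. \tag{4.7}$$

For the first bound, $\tilde B$ is an average of $B$ minus a covariance, so $\tilde B\le\epsilon_k$. Moreover, the function
$$(h,\zeta)\mapsto\tfrac12\|\zeta\|^2+V(y+h+\zeta)+\tfrac12\epsilon_k\|h\|^2$$
is convex on $\operatorname{ran}(1-P)\times\operatorname{ran}P$. Prékopa's theorem, that marginals of log-concave functions are log-concave [5], gives $\tilde B\ge-\epsilon_k$ on $\operatorname{ran}(1-P)$.

For the other two bounds, observe that $\nabla\tilde V(y)$ is the equilibrium mean of $\nabla V(y+\zeta_u)$ for the diffusion
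$$d\zeta_u=-[\zeta_u+P\nabla V(y+\zeta_u)]\,du+\sqrt2\,P\,d\mathsf w_u,$$
where $\mathsf w$ is a Brownian motion. The diffusion converges to equilibrium because its potential is uniformly convex. Run it for $y$ and for $y+h$ with the same noise and starting point. The difference $\rho_u$ of the two solutions satisfies
$$\rho_u=-\int_0^ue^{-(u-u')}P\bar B_{u'}(h+\rho_{u'})\,du',$$
and
$$\nabla\tilde V(y+h)-\nabla\tilde V(y)=\lim_{u\to\infty}\mathbb E\,\bar B_u(h+\rho_u).$$
Here $\bar B_u$ is an average of values of $B$, so it obeys the bounds of Step 2.

By (4.6) and Lemma 4.2, $\sup_u\|g_i\rho_u\|\le C\|g_ih\|$. This gives the second bound in (4.7).

If $h$ is supported in the cell $Y$, then $r_i=\sup_u\|1_{\mathcal E_i}\rho_u\|$ satisfies
$$r_i\le Ct_{iY}\|h\|+\epsilon_kr_i+CA^4\lambda^\gamma\sum_{j\ne i}t_{ij}r_j ,$$
by (4.5). Facts (a) and (c) give $r_i\le Ct_{iY}\|h\|$. Another use of (a) gives the third bound.

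**Step 4: The sum over states.** With averages taken in the measure proportional to $e^{-G}\prod_i\nu_i$,
$$B_{k+1}=\mathbb E\,[S\tilde BS]-\operatorname{Cov}(\nabla_\eta G). \tag{4.8}$$
By (4.7), the first term has norm at most $\epsilon_k$ and cell blocks at most $Ct_{XY}$. We show that the second term is small.

The form $y_i$ is supported in $\mathcal E_i$, and $\|g_iy_i\|\le CA$ by Lemma 4.2. By (4.7), changing the single state $\tau_i$ changes $\nabla_\eta G$ by a vector $Sq$, where
$$\|g_iq\|\le CA,\qquad\|1_Yq\|\le CAt_{iY}. \tag{4.9}$$
We claim that
$$\|Sq\|\le CA\lambda^{\alpha/2}. \tag{4.10}$$
By (4.9), this holds for the part of $Sq$ outside $\mathcal E_i$, and for $\lambda(1-O)q$. It remains to bound $\langle h,q\rangle$ for a unit vector $h\in\operatorname{ran}(O-P)$ supported in $\mathcal E_i$.

Such an $h$ equals $\nabla\psi$ on the cube $T_i$. If $T_i\subset\Lambda$, choose $\psi$ with mean zero. Otherwise $T_i\setminus\Lambda$ is connected and contains a face of $T_i$, because both sets are cubes. In that case choose $\psi=0$ on $T_i\setminus\Lambda$. Either way, Poincaré's inequality gives $\|\psi\|\le CR_k$.

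Take a $C/R_k$-Lipschitz cutoff $\varphi$ that equals one within distance $R_k/8$ of $z_i$ and vanishes off the interior of $T_i$. Then $h'=h-\nabla(\varphi\psi)$ has norm at most $C$, vanishes within distance $R_k/10$ of $z_i$, and satisfies $h=(1-P)h'$. Hence
$$|\langle h,q\rangle|\le\|g_i^{-1}h'\|\,\|g_i(1-P)q\|\le CA\lambda^{\alpha/2},$$
which proves (4.10).

For $i\ne j$, (4.7) also bounds the mixed second difference of $G$ in $\tau_i$ and $\tau_j$ by
$$p_{ij}=CA^2\min\{t_{ij},\lambda^{\alpha/2}\}.$$
Thus $p$, with $p_{ii}=0$, dominates the Dobrushin interdependence matrix of the states. By (b), its row sums are at most $1/2$. Under this condition, Föllmer's covariance estimate ([9]; [16, Proposition 8.34]) states that
$$|\operatorname{Cov}(f,f')|\le\tfrac14\sum_{i,j}\operatorname{osc}_i(f)\,\mathsf D_{ij}\operatorname{osc}_j(f'),\qquad\mathsf D=\sum_{m\ge0}p^m ,$$
where $\operatorname{osc}_i$ is the maximal oscillation in $\tau_i$.

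By (4.9) and (4.10), the norms of the cell blocks of $\operatorname{Cov}(\nabla_\eta G)$ are therefore bounded by the entries of $\mu^{\mathsf T}\mathsf D\mu$, where
$$\mu_{iY}=CA\min\{t_{iY},\lambda^{\alpha/2}\}.$$
By (b), this matrix has norm at most $CA^2\lambda^c\le A^{-1}$. By (a) and (c), its entries are at most $CA^4t_{XY}$. Since $CA_k^4\le A_{k+1}^4$, (4.8) yields (4.3) at level $k+1$.

**Step 5: Conclusion.** After finitely many steps no defect is left. We are left with a function $F_\infty$ whose Hessian is at least $1-\bar\epsilon$.

If $x$ lies in no territory, $\phi_x$ has the same law as under $e^{-F_\infty(\nabla\phi)}d\phi$. The Brascamp–Lieb inequality [5] bounds its variance by a constant times the Dirichlet Green function of $\Lambda$ at $(x,x)$. This is bounded because $d\ge3$, which proves (ii).

For (i), restore the level indices and put
$$b_0=b,\qquad b_{k+1}=L_k^{-1}b_k,\qquad\Delta_k=\lambda_k^{-1}\|(1-O_k)b_k\| .$$
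Then $\|b_{k+1}-b_k\|\le\Delta_k$. Let $b_\infty$ be the last of these forms. By (4.4),
$$\log\mathcal Z(ub)=\mathrm{const}+\frac{u^2}2\sum_k(1-\lambda_k^2)\Delta_k^2+\log\int e^{-F_\infty(\nabla\phi+ub_\infty)}d\phi .$$
Let $\Pi$ project onto the orthogonal complement of the gradients. By Prékopa's theorem, the second derivative in $u$ of the last term is at most $-(1-\bar\epsilon)\|\Pi b_\infty\|^2$. Since $\Pi b=b$,
$$\|\Pi b_\infty\|^2\ge\tfrac12\|b\|^2-\Bigl(\sum_k\Delta_k\Bigr)^2\ge\tfrac12\|b\|^2-2\sum_k2^k\Delta_k^2 .$$
Finally, $L_j^{-1}$ has norm at most $\lambda_j^{-1}$ and range at most $R_j/2$, and $\prod_{j\le k}\lambda_j^{-1}=R_k$. Hence $\Delta_k\le R_k\|b1_{U_k}\|$, and (i) follows. ∎

## 5. Proofs of main results

We begin with the general theorem.

*Proof of Theorem 2.4.* Fix a mass field $\mathsf m$ of positive weight. Regard each cluster as a defect whose state consists of its vectors $\xi^e$ and of the values of $v$ on its assigned plaquettes. The mass constraints are local, and a component of $v$ cannot meet two clusters. So the states range over a product space with a product reference measure.

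Rescale $\eta$ and $\phi$ by the factor $\sqrt{C_2\beta}$. By (3.9), $F_{\mathsf m}$ then satisfies (4.1) with constants independent of $\beta$, $\Lambda$ and $\mathsf m$. We fix $M$ as in Proposition 4.1. The weight (3.8) takes the form (4.2), with
$$\xi_i=(C_2\beta)^{-1/2}\sum_{e\text{ in cluster }i}\xi^e,\qquad n_i=2\pi\sqrt{C_2\beta}\;n(v_i),$$
where $v_i$ is the part of $v$ in cluster $i$.

A cluster of level $k$ has mass less than $2^{k+1}$. By Lemma 3.2, these forms have norm at most $C2^{Ck}\sqrt\beta\le A_k$ and are supported within distance $C2^k$ of the cluster, hence within distance $\ell_k$ of its center. The family is sparse by the separation property in Sect. 3.3.

Now let $a$ be a maximizer satisfying (3.5). Since $Z_{\mathsf m}$ is even, Proposition 4.1(i) gives
$$\log\frac{Z_{\mathsf m}(0)}{Z_{\mathsf m}(a)}\ge\beta\sum_e(c-CW_e)\,a_e^2 .$$
By Jensen's inequality and Proposition 3.4, for large $\beta$,
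$$1\ge\frac{Z(0)}{Z(a)}=\mathbb E_a\frac{Z_{\mathsf m}(0)}{Z_{\mathsf m}(a)}\ge\exp\bigl\{\tfrac12c\beta\|a\|^2\bigr\}.$$
Hence $a=0$, which proves (i).

It follows that Proposition 3.4 applies to $\mathbb E_0$. So $x$ lies in a territory with probability at most $e^{-c\beta^{1/3}}$. If it does not, then given $\mathsf m$ the variable $\phi_x$ has mean zero by symmetry, and variance at most $C/\beta$ by Proposition 4.1(ii). Since $\theta_x=\phi_x$ modulo $2\pi$,
$$1-\mathbb E_0\cos\theta_x\le C/\beta+2e^{-c\beta^{1/3}} .$$
This proves (ii). ∎

It remains to put pair interactions into this form.

*Proof of Theorem 2.3.* We may assume that $\beta$ is large. For each pair $\{x,y\}$ choose, in a translation-covariant way, a shortest lattice path $\pi_{xy}$ that stays within bounded distance of the segment $[x,y]$. Let $\eta(\pi_{xy})$ be the signed sum of $\eta$ along it. Define
$$H_0(\eta)=\sum_{\{x,y\}}J_{xy}[1-\cos\eta(\pi_{xy})],\qquad H=H_0+\kappa\sum_p[1-\cos\operatorname{curl}_p\eta].$$
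For any $\kappa$, $H(\nabla\theta)$ is (2.1) with zero boundary condition. So it suffices to verify (H1)–(H3).

*Condition (H2).* Let $r=1+|e-e'|$ and consider paths through both $e$ and $e'$ with $|x-y|\in[\ell,2\ell]$. Necessarily $\ell\ge cr$, and the direction of $y-x$ is fixed, up to sign, within an angle $C/r$. This leaves at most $C\ell(\ell/r)^{d-1}$ choices of $y-x$, and for each at most $C\ell$ choices of $x$. Summing over dyadic $\ell$,
$$\sum_{\pi_{xy}\ni e,e'}|J_{xy}|\le C\sum_\ell\ell^{d+1-s}r^{1-d}\le Cr^{2-s}.$$
Thus (H2) holds with $\gamma=\min\{s-d-2,1/2\}$.

*Condition (H3).* Paths longer than $r_0$ contribute at most $Cr_0^{d+2-s}$. The other terms contribute at most $Cr_0^2\delta_0^2$. Once $\kappa$ and $c_0$ are fixed, choose $r_0$ large and then $\delta_0$ small.

*Condition (H1), case (b).* Take $\kappa=0$ and use
$$1-\cos\eta(\pi)\le|\pi|\sum_{e\in\pi}(1-\cos\eta_e).$$
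Since $\sum_{\pi_{xy}\ni e}|\pi_{xy}||J_{xy}|$, taken over non-neighbors, is bounded, the nearest-neighbor terms dominate when $J_0$ is large.

*Condition (H1), case (a).* Consider the Hermitian form
$$\mathcal Q(h)=\sum_{\{x,y\}}J_{xy}|h(\pi_{xy})|^2$$
on finitely supported complex functions $h$ on the edges of $\mathbb Z^d$. Its Fourier symbol is a continuous $d\times d$ matrix.

This symbol is positive definite on the kernel of the symbol of curl. For $k\ne0$, that kernel is spanned by the symbol of the gradient, on which the value is $E(k)>0$. For $k=0$, the matrix is real, and its value on a real vector $u$ is $\lim_{t\to0}E(tu)/t^2\ge c|u|^2$. By compactness, there are $\kappa_0$ and $c_1>0$ with
$$\mathcal Q(h)+\kappa_0\|\operatorname{curl}h\|^2\ge c_1\|h\|^2. \tag{5.1}$$

Deleting the couplings of range greater than $r$ changes $\mathcal Q(h)$ by at most $Cr^{d+2-s}\|h\|^2$, and $H_0(\eta)$ by at most $Cr^{d+2-s}\|\bar\eta\|^2$. Fix $r$ so that these errors are much smaller than $c_1$. We may then assume that the range is $r$.

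Let $R\gg r$. Let $\varphi_z$, $z\in\mathbb Z^d$, be the translates of a bump function of radius $R$, with
$$\sum_z\varphi_z^2=1,\qquad\sum_z|\varphi_z(x)-\varphi_z(y)|^2\le C|x-y|^2/R^2 .$$
Let $\mathsf f$ be $\operatorname{curl}\eta$ reduced modulo $2\pi$ to $(-\pi,\pi]$. Integrating $\eta$ along a spanning tree of the cube of radius $2R$ around $z$ gives angles $\theta^z$. On that cube, $\eta-\nabla\theta^z$ is, modulo $2\pi$, at most $C_R$ times the norm of $\mathsf f$ on the cube.

Put $h^z=\varphi_z\nabla e^{i\theta^z}$. Then
$$\sum_z\mathcal Q(h^z)=2H_0(\eta),\qquad\sum_z\|h^z\|^2=\sum_e|e^{i\eta_e}-1|^2,\qquad\sum_z\|\operatorname{curl}h^z\|^2=0,$$
each up to an error of at most
$$C_rR^{-1}\|\bar\eta\|^2+C_R\|\mathsf f\|\,\|\bar\eta\| .$$
The first error term comes from the variation of $\varphi_z$ along paths and plaquettes. The second comes from replacing $\nabla\theta^z$ by $\eta$. Summing (5.1) over $z$ and taking $R$ large gives
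$$H_0(\eta)\ge c\|\bar\eta\|^2-C\|\mathsf f\|^2 .$$
So (H1) holds for $\kappa$ large. ∎

*Proof of Theorem 2.1.* If $J>J_c$, then
$$E(k)\ge2(J-J_c)\sum_j(1-\cos k_j),$$
so Theorem 2.3(a) applies. By Jensen's inequality, a field $h>0$ multiplies the partition function in $\Lambda$ by at least $\exp\{\beta h|\Lambda|(1-C/\beta)\}$. Hence $m_\star\ge1-C/\beta$.

If $J<J_c$, then $E$ has a negative minimum at some $k_0$. Take a translation-invariant Gibbs state with magnetization $m_\star$. The spectral measure of its two-point function has total mass one and an atom of mass at least $m_\star^2$ at $k=0$. Its energy per site is therefore at least $\frac12(1-m_\star^2)E(k_0)$.

On the other hand, with normalized a priori measure the entropy is nonpositive, so the energy per site is at most $f(\beta,0)$. Restricting each $\theta_x$ to within $1/\beta$ of $k_0\cdot x$ shows that
$$f(\beta,0)\le\tfrac12E(k_0)+C\beta^{-1}\log\beta$$
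for $\beta\ge2$. Thus $m_\star^2\le C\beta^{-1}\log\beta$. ∎

*Proof of Corollary 2.2.* For $d<s\le d+2$, Biskup and Crawford [4] proved that $\langle\sigma_0\rangle=0$ in every translation-invariant Gibbs state of (1.1). For $d\le2$ and $s>d+2$ the couplings have a finite second moment, and the Mermin–Wagner theorem [19] gives $m_\star=0$. In the remaining case, Theorem 2.1 gives $m_\star>0$ for $J>J_c$ and $\beta$ large. ∎

## 6. Open problems

Our argument uses the fact that the rotor Hamiltonian is convex in the angles away from the defects. This is lost for spins on a higher-dimensional sphere, so one part of Problem 2 of [3] remains.

**Problem 1.** Prove Theorem 2.1 for $O(n)$-spins with $n\ge3$.

When $s\le d+2$, the function $E$ is minimized away from the origin, and one expects helical order in place of magnetization. The couplings then have infinite second moment and (H2) fails. A proof would have to exploit the oscillation of the helix.

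**Problem 2.** For $d\ge3$ and $d<s\le d+2$, prove that (1.1) has a Bragg peak at a nonzero wave vector at low temperatures.

Finally, the restriction to $d\ge3$ enters through Lemmas 3.2 and 4.2, and not only through the Green function.

**Problem 3.** For $d=2$, $s>4$ and $J>J_c$, prove that (1.1) has a Kosterlitz–Thouless phase.

## References

1. T. Balaban, A low temperature expansion for classical $N$-vector models. I, *Commun. Math. Phys.* **167** (1995) 103–154; The large field renormalization operation for classical $N$-vector models, *ibid.* **198** (1998) 493–534.
2. R. Bauerschmidt, T. Bodineau, A very simple proof of the LSI for high temperature spin systems, *J. Funct. Anal.* **276** (2019) 2582–2588.
3. M. Biskup, L. Chayes, S.A. Kivelson, On the absence of ferromagnetism in typical 2D ferromagnets, *Commun. Math. Phys.* **274** (2007) 217–231.
4. M. Biskup, N. Crawford, Absence of magnetism in continuous-spin systems with long-range antialigning forces, *J. Stat. Phys.* **144** (2011) 731–748.
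5. H.J. Brascamp, E.H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, *J. Funct. Anal.* **22** (1976) 366–389.
6. C. Cotar, J.-D. Deuschel, S. Müller, Strict convexity of the free energy for a class of non-convex gradient models, *Commun. Math. Phys.* **286** (2009) 359–376.
7. E.O. Endo, H. Wang, L. Zhang, L. Zhang, Phase transition in a long-range Ising model with competing interactions, arXiv:2612.03294.
8. A.C.D. van Enter, Instability of phase diagrams for a class of "irrelevant" perturbations, *Phys. Rev. B* **26** (1982) 1336–1339.
9. H. Föllmer, A covariance estimate for Gibbs measures, *J. Funct. Anal.* **46** (1982) 387–395.
10. J. Fröhlich, R. Israel, E.H. Lieb, B. Simon, Phase transitions and reflection positivity. I, *Commun. Math. Phys.* **62** (1978) 1–34.
11. J. Fröhlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, *Commun. Math. Phys.* **50** (1976) 79–95.
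12. J. Fröhlich, T. Spencer, The Kosterlitz–Thouless transition in two-dimensional abelian spin systems and the Coulomb gas, *Commun. Math. Phys.* **81** (1981) 527–602.
13. J. Fröhlich, T. Spencer, Massless phases and symmetry restoration in abelian gauge theories and spin systems, *Commun. Math. Phys.* **83** (1982) 411–454.
14. T. Funaki, H. Spohn, Motion by mean curvature from the Ginzburg–Landau $\nabla\phi$ interface model, *Commun. Math. Phys.* **185** (1997) 1–36.
15. C. Garban, T. Spencer, Continuous symmetry breaking along the Nishimori line, *J. Math. Phys.* **63** (2022) 093302.
16. H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, 1988.
17. S. Jaffard, Propriétés des matrices "bien localisées" près de leur diagonale et quelques applications, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **7** (1990) 461–476.
18. T. Kennedy, C. King, Spontaneous symmetry breakdown in the abelian Higgs model, *Commun. Math. Phys.* **104** (1986) 327–347.
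19. N.D. Mermin, Absence of ordering in certain classical systems, *J. Math. Phys.* **8** (1967) 1061–1064; C.-E. Pfister, On the symmetry of the Gibbs states in two dimensional lattice systems, *Commun. Math. Phys.* **79** (1981) 181–188.
20. D. Brydges, T. Spencer, Fluctuation estimates for sub-quadratic gradient field actions, *J. Math. Phys.* **53** (2012) 095216.
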